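\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\I}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\BX}{\mathbb X}
\newcommand{\BP}{\mathbb P}
\newcommand{\BE}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\rP}{\mathrm P}
\newcommand{\rQ}{\mathrm Q}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bph}{\bar\varphi}
\numberwithin{equation}{section}

\begin{document}

\title{On the uniqueness of Gibbs distributions beyond the percolation threshold and without a sign condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
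\maketitle

\begin{abstract}
\noindent
Betsch and Last showed that a non-negative pair potential has only one Gibbs distribution if an associated random connection model (RCM) is subcritical. We extend this to all locally stable pair potentials, of any sign and range. If the mean degrees of the RCM lie between $1/K$ and $K$ and the stability bound is at most $K$, we show that uniqueness persists when the activity is multiplied by $1+e^{-13K}$. Hence the percolation bound is never sharp for translation invariant potentials on $\R^d$. For non-negative potentials and $d\ge3$ we improve it by an absolute factor. Examples show that the margin $e^{-13K}$ is optimal up to the constant in the exponent, and that there is no margin in general.
\end{abstract}

\section{Introduction}

Consider a complete separable metric space $\BX$ with a locally finite measure $\lambda$, and a \emph{pair potential}, by which we mean a symmetric measurable map $v\colon\BX^2\to(-\infty,\infty]$. A configuration $\mu$ of points is \emph{admissible} if $v$ is finite on each pair of its points. We write $v(x,\mu):=\sum_{y\in\mu}v(x,y)$ and assume throughout that $v$ is \emph{locally stable}. This means that there is a measurable $L\colon\BX\to[0,\infty)$ such that
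\begin{align}\label{estable}
v(x,\mu)\ge-L(x),\quad x\in\BX,\ \mu\text{ finite and admissible},
\end{align}
and such that $\rho:=e^L\lambda$ is locally finite. Non-negative potentials qualify with $L=0$. So do hard cores in $\R^d$ with a bounded, monotone and integrable attractive tail, with a constant $L$. Let $\cG(v,\lambda)$ be the set of Gibbs distributions with pair potential $v$ and reference measure $\lambda$; see Subsection \ref{subGibbs}.

Put
\begin{align*}
\varphi:=1-e^{-|v|}.
\end{align*}
The \emph{random connection model} (RCM) associated with $(\varphi,\rho)$ is the graph on a Poisson process with intensity measure $\rho$ in which points $x,y$ are joined independently with probability $\varphi(x,y)$. We call $(\varphi,\rho)$ \emph{subcritical} if almost surely all clusters are finite. The main theorem of Betsch and Last \cite{BL} says that $|\cG(v,\lambda)|=1$ if $v\ge0$ and $(\varphi,\lambda)$ is subcritical. Our first result removes the sign condition.

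\begin{theorem}\label{t1}
If $(\varphi,\rho)$ is subcritical, then $|\cG(v,\lambda)|=1$.
\end{theorem}

Our second result passes the percolation threshold. It is new also for $v\ge0$.

\begin{theorem}\label{t2}
Suppose that $(\varphi,\rho)$ is subcritical and that, for some $K\ge1$,
\begin{align}\label{edegree}
L(x)\le K\quad\text{and}\quad \frac1K\le\int\varphi(x,y)\dd\rho(y)\le K,\qquad x\in\BX.
\end{align}
Then $|\cG(v,\gamma\lambda)|=1$ for all $0\le\gamma\le1+e^{-13K}$.
\end{theorem}

\begin{corollary}\label{c1}
Let $\lambda$ be Lebesgue measure on $\R^d$, let $v$ be translation invariant, and let $L$ be constant. Suppose that $\gamma_c:=\sup\{\gamma:(\varphi,\gamma\lambda)\text{ is subcritical}\}$ is positive and finite. Then there is a $c>0$ such that
\begin{align*}
|\cG(v,\gamma\lambda)|=1,\qquad 0\le\gamma\le(1+c)\,e^{-L}\gamma_c.
\end{align*}
For $d\ge3$ one can choose $c$ depending only on $L$. In particular, a single absolute constant $c$ works for all non-negative potentials in all dimensions $d\ge3$.
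\end{corollary}

The margin in Theorem \ref{t2} is very small, but under these hypotheses it has to be.

\begin{theorem}\label{t3}
For every sufficiently large $K$ there are a countable space $\BX$, a measure $\lambda$ and a potential $v$ with values in $\{0,\infty\}$ which satisfy the assumptions of Theorem \ref{t2} with $L=0$, and for which $|\cG(v,\gamma\lambda)|>1$ whenever $\gamma\ge1+e^{-K/5}$. Without \eqref{edegree}, there is a subcritical example with $v\ge0$ and $|\cG(v,\gamma\lambda)|>1$ for every $\gamma>1$.
\end{theorem}

We now compare with earlier work, starting with potentials that have an attractive part. For bounded range on $\R^d$, Baguley, G\"obel and Pappik \cite{BGP} proved uniqueness if $\sup_x\int\varphi(x,y)\dd\rho(y)<1$. This condition implies subcriticality by \cite[Appendix A]{BL}, so Theorem \ref{t1} contains their uniqueness result and frees it from the range assumption. For potentials of range $R$, the criterion of Hofer-Temmel and Houdebert \cite{HTH} (see also \cite{LO}) requires subcriticality for the connection function $\I\{|x-y|\le R\}\ge\varphi$. It is contained in Theorem \ref{t1} as well. The results of Procacci and Yuhjtman \cite{PY} and He \cite{He} allow attraction of infinite range, but they concern analyticity of the pressure.

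For $v\ge0$ the strongest criteria known to us besides \cite{BL} are the connective constant bound of Michelen and Perkins \cite{MP} and the spectral bound of G\"obel et al.\ \cite{GJMPPS}. They are not comparable with percolation criteria. For hard spheres in dimensions $d\ge2$, for instance, the spectral bound is better than ours. For other potentials $\gamma_c$ exceeds both bounds by an arbitrarily large factor (Example \ref{ex}), and then Corollary \ref{c1} goes beyond all three.

The proofs belong to the method of disagreement percolation, which is due to van den Berg and Maes \cite{BM} and was developed in the continuum in \cite{HTH,LO,BL}. In \cite{BL} a soft repulsion is turned into a hard core on a marked space, which is not possible for an attraction. We instead reveal, in each of two Gibbs processes, only the points due to its excess of activity over the other. Differences caused by hard cores are removed first. This keeps \eqref{estable} applicable, and it is also the order used in the recursion of \cite{He}. Each revealed point is \emph{screened} by the points not yet revealed. We use this to dominate the disagreement by an RCM from which some points have been removed. The removal raises the critical intensity, as we show by a differential inequality in the spirit of Aizenman and Grimmett \cite{AG}; see \cite{FPR} for such inequalities in the RCM. Our version needs no geometry and no regularity of $\varphi$.

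\section{Preliminaries}

Configurations are locally finite counting measures. Sums and products over their points respect multiplicities, and $\mu_B$ is the restriction of $\mu$ to $B$. All sets and functions are measurable, and $0/0:=0$. We write
\begin{align*}
f^\mu:=\prod_{x\in\mu}f(x),\qquad \bph_\mu(x):=\prod_{y\in\mu}(1-\varphi(x,y))=\exp\Big(-\sum_{y\in\mu}|v(x,y)|\Big).
\end{align*}
We fix concentric balls $B_n\uparrow\BX$ with radii tending to infinity.

\subsection{Gibbs processes}\label{subGibbs}

Subconfigurations of an admissible $\mu$ are admissible. So by \eqref{estable} the negative terms of $v(x,\mu)$ sum to at least $-L(x)$, even if $\mu$ is infinite. Put $\kappa(x,\mu):=e^{-L(x)-v(x,\mu)}\le1$ for admissible $\mu$, and $\kappa(x,\mu):=0$ otherwise. The law of a point process $\eta$ belongs to $\cG(v,\lambda)$ if the GNZ equations
\begin{align}\label{eGNZ}
\BE\sum_{x\in\eta}f(x,\eta)=\int\BE\big[f(x,\eta+\delta_x)\kappa(x,\eta)\big]\dd\rho(x),\qquad f\ge0,
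\end{align}
hold. Such an $\eta$ is almost surely admissible, and its intensity measure is at most $\rho$.

Let $B$ be bounded. Densities of point processes on $B$ refer to the Poisson process with intensity measure $\rho_B$. All our densities $f$ are hereditary, meaning that $f(\mu)=0$ implies $f(\mu+\delta_x)=0$. The \emph{Papangelou intensity} (PI) of such a process is $f(\mu+\delta_x)/f(\mu)$, and \eqref{eGNZ} holds on $B$ with the PI in place of $\kappa$. We use the comparison theorem of Preston \cite{Preston}; see also \cite[Theorem 1.1]{GK}. Atoms of $\rho$ are handled by attaching uniform marks to the points.

\begin{lemma}\label{lcomp}
Let $\xi_1,\xi_2$ be point processes on $B$ with PIs $\kappa_1,\kappa_2$. Suppose that $\kappa_1(x,\mu_1)\le\kappa_2(x,\mu_2)$ whenever $\mu_1\le\mu_2$ and the density of $\xi_2$ is positive at $\mu_2$. Then $\xi_1$ is stochastically dominated by $\xi_2$.
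\end{lemma}

In particular, a process $\xi$ on $B$ with PI at most $1$ satisfies
\begin{align}\label{elaplace}
\BE(1-u)^\xi\ge\exp\Big(-\int_Bu\dd\rho\Big),\qquad u\colon B\to[0,1].
\end{align}
We also need to split processes. Take a process with density $f$ and PI $\kappa_1$, and select each of its points $x$ independently with probability $g(x)$. The selected part $\zeta$ and the remainder $\xi$ have joint density proportional to $g^\zeta(1-g)^\xi f(\zeta+\xi)$. Integrating out $\xi$ shows that the PI of $\zeta$ is
\begin{align}\label{ethin}
g(x)\,\BE\big[\kappa_1(x,\zeta+\xi)\mid\zeta\big].
\end{align}

Given $b\colon B\to[0,1]$, we call $a\colon B\to[0,1]$ \emph{$b$-stable} if
\begin{align*}
a(x)e^{-v(x,\mu)}\le b(x)\quad\text{for all $x\in B$ and all finite admissible $\mu$ on $\{a>0\}$.}
\end{align*}
Then $\rP_a$ denotes the law with density proportional to $a^\mu e^{-H(\mu)}$, where $H(\mu)$ is the sum of $v$ over all pairs of points of $\mu$. Its PI is $a(x)e^{-v(x,\mu)}\le b(x)$ wherever the density is positive. If $\eta$ satisfies \eqref{eGNZ}, the DLR equations \cite{MWM,NZ} say that the conditional law of $\eta_B$ given $\eta_{B^c}=\psi$ is $\rP_a$ with $a=e^{-L-v(\cdot,\psi)}$. This $a$ is $1$-stable, because $\psi+\mu$ is admissible for every admissible $\mu$ on $\{a>0\}$.

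\subsection{The random connection model}\label{subrcm}

Points at the same location count as different vertices. By the Mecke equation, subcriticality is equivalent to almost sure finiteness of the cluster of an added point $x$, for $\rho$-a.e.\ $x$. It therefore implies
\begin{align}\label{eint}
\int\varphi(x,y)\dd\rho(y)<\infty,\quad\rho\text{-a.e.\ }x.
\end{align}

For $s,t\ge0$ we define the \emph{screened RCM} $\Gamma(s,t)$ as follows. Start with the RCM associated with $(\varphi,s\rho)$ and an independent Poisson process of \emph{blockers} with intensity measure $t\rho$. A blocker $z$ \emph{hits} a point $y$ with probability $\varphi(z,y)$, independently for all pairs. The points that are not hit are the \emph{survivors}, and $\Gamma(s,t)$ is the subgraph they induce. It is stochastically increasing in $s$ and decreasing in $t$.

We use the perturbation formula \cite[Theorem 19.1]{LP}. If $\Phi_u$ is a Poisson process with intensity measure $\nu_0+u\nu$, where $\nu_0$ is $\sigma$-finite and $\nu$ is finite, then for bounded $f$
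\begin{align}\label{epert}
\frac{\mathrm d}{\mathrm du}\BE f(\Phi_u)=\int\BE\big[f(\Phi_u+\delta_x)-f(\Phi_u)\big]\dd\nu(x).
\end{align}

\section{Proof of Theorem \ref{t1}}\label{sproof1}

We prove a stronger statement, Proposition \ref{pcrit}, which is also the first step towards Theorem \ref{t2}. Put
\begin{align*}
D:=\sup_{x\in\BX}\int\varphi(x,y)\dd\rho(y)\in[0,\infty],\qquad\varepsilon:=\tfrac12e^{-3D},
\end{align*}
with $e^{-\infty}:=0$. For Theorem \ref{t1} alone one may read this section with $\varepsilon=0$. In the next three lemmas $T\subset B$ are fixed bounded sets and all integrals are over $B$. The first lemma quantifies the screening.

\begin{lemma}\label{lscreen}
Let $a$ be $1$-stable and let $\xi$ have law $\rP_a$. Suppose that $x\in B$ and $\alpha\ge0$ satisfy $\alpha e^{-v(x,\mu)}\le1$ for all finite admissible $\mu$ on $\{a>0\}$. Then
\begin{align*}
\alpha\,\BE e^{-v(x,\xi)}\le\exp\Big(-\varepsilon\int\varphi(x,z)a(z)\dd\rho(z)\Big).
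\end{align*}
\end{lemma}

\begin{proof}
We may assume that $D<\infty$. Put $G:=1-\alpha e^{-v(x,\xi)}$, $S_\pm:=\{z\in B:\pm v(x,z)>0\}$ and $m_\pm:=\int_{S_\pm}\varphi(x,z)a(z)\dd\rho(z)$. Since $1-u\le e^{-u}$, it suffices to show that $\BE G\ge e^{-3D}m_\pm$ for both signs. We use the elementary inequality $1-\bph_\mu(x)\ge\sum_{z\in\mu}\varphi(x,z)\bph_{\mu-\delta_z}(x)$.

The hypothesis, applied to $\xi$ without its points in $S_+$, gives
\begin{align*}
G\ge1-\bph_{\xi_{S_+}}(x)\ge\sum_{z\in\xi_{S_+}}\varphi(x,z)\bph_{\xi-\delta_z}(x).
\end{align*}
By the GNZ equations and \eqref{elaplace},
\begin{align*}
\BE G\ge\int_{S_+}\varphi(x,z)a(z)\,\BE\big[\bph_\xi(z)\bph_\xi(x)\big]\dd\rho(z)\ge e^{-2D}m_+.
\end{align*}

Next let $\Psi$ be an independent Poisson process on $S_-$ with intensity measure $a\rho$. Let $\Psi'$ consist of those $z\in\Psi$ for which $v(z,y)<\infty$ for all $y\in\xi+\Psi-\delta_z$. Then $\xi+\Psi'$ is admissible, so the hypothesis gives $\alpha e^{-v(x,\xi)}\le\bph_{\Psi'}(x)$. Therefore
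\begin{align*}
G\ge\sum_{z\in\Psi}\varphi(x,z)\,\bph_{\Psi-\delta_z}(x)\,\bph_{\xi+\Psi-\delta_z}(z),
\end{align*}
because the last factor vanishes for $z\notin\Psi'$. The Mecke equation and \eqref{elaplace} yield $\BE G\ge e^{-3D}m_-$.
\end{proof}

We now introduce the model with which Gibbs processes will be compared. For $b,h,k\colon B\to[0,1]$ let $\rQ_{b,k}$ be the law with density proportional to $b^\mu\exp(\varepsilon\int k\bph_\mu\dd\rho)$. This is an area interaction process in the sense of Widom and Rowlinson \cite{WR}. Its PI is
\begin{align}\label{ePI}
\kappa_{b,k}(x,\mu)=b(x)\exp\Big(-\varepsilon\int\varphi(x,z)k(z)\bph_\mu(z)\dd\rho(z)\Big).
\end{align}
On a process with this law, join points $x,y$ with probability $\varphi(x,y)$ and call a point $x$ a \emph{seed} with probability $h(x)$, all independently. Let $\Theta(b,h,k)$ be the probability that some cluster contains both a seed and a point in $T$.

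\begin{lemma}\label{lref}
\begin{enumerate}
\item[\rm(i)] $\Theta$ is increasing in $b$ and $h$ and decreasing in $k$.
\item[\rm(ii)] $\rQ_{b,k}$ is dominated by the survivors of a Poisson process with intensity measure $b\rho$ under Poisson blockers with intensity measure $\varepsilon e^{-D}k\rho$.
\item[\rm(iii)] Let $1-h=(1-g)(1-h')$ with $g,h'\colon B\to[0,1]$. Put $F(\mu):=1$ if $\mu(T)>0$, and otherwise
\begin{align*}
F(\mu):=\Theta\big((1-g)b,\ 1-(1-h')\bph_\mu,\ k\bph_\mu\big).
\end{align*}
If the PI of a process $\chi$ is at most $g\kappa_{b,k}$, then $\BE F(\chi)\le\Theta(b,h,k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function \eqref{ePI} increases in $\mu$ and $b$ and decreases in $k$, so (i) follows from Lemma \ref{lcomp}.

For (ii), consider a pair $(\Phi,\Xi)$ with joint density proportional to $b^\mu(\varepsilon k)^\nu(\bph_\nu)^\mu$ at $(\mu,\nu)$. Then $\Phi$ has law $\rQ_{b,k}$. Given $\Xi$, it is Poisson with intensity measure $b\bph_\Xi\rho$, which is the law of the survivors under the blockers $\Xi$. The density of $\Xi$ is proportional to $(\varepsilon k)^\nu\exp(\int b\bph_\nu\dd\rho)$, so its PI is at least $\varepsilon e^{-D}k$. Now apply Lemma \ref{lcomp}.

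For (iii), generate the seeds in two rounds, with probabilities $g$ and $h'$, and let $\chi^*$ be the seeds of the first round. Given $\chi^*$, the other points have law $\rQ_{(1-g)b,\,k\bph_{\chi^*}}$. Each of them is, independently, a seed or a neighbour of $\chi^*$ with probability $1-(1-h')\bph_{\chi^*}$. Hence $\Theta(b,h,k)=\BE F(\chi^*)$. By \eqref{ethin} and the monotonicity of \eqref{ePI} in $\mu$, the PI of $\chi^*$ is at least $g\kappa_{b,k}$. So $\chi^*$ dominates $\chi$ by Lemma \ref{lcomp}. Finally, $F$ is increasing by (i).
\end{proof}

The next lemma is the core of the argument.

\begin{lemma}\label{lmain}
Let $a,a'$ be $b$-stable, and put $h:=|a-a'|/\max\{a,a'\}$ and $k:=\min\{a,a'\}$. For every event $E$ that depends only on the points in $T$,
\begin{align}\label{emain}
|\rP_a(E)-\rP_{a'}(E)|\le\Theta(b,h,k).
\end{align}
\end{lemma}

\begin{proof}
Fix $E$. The \emph{defect} of a triple $(a,a',b)$ is the positive part of the left side of \eqref{emain} minus the right side. A triple is \emph{soft} if $\{a>0\}=\{a'>0\}$, that is, if $h<1$ everywhere. Let $M\le1$ be the supremum of all defects, and $M_0\le M$ the supremum over soft triples. We have to show that $M=0$.

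Given a triple, put
\begin{align*}
(g,h'):=\begin{cases}(h,0),&\text{if the triple is soft},\\ \big(\I\{h=1\},\,h\I\{h<1\}\big),&\text{otherwise}.\end{cases}
\end{align*}
In both cases $1-h=(1-g)(1-h')$. Let $\eta,\eta'$ be independent with laws $\rP_a,\rP_{a'}$. Select the points of $\eta$ with probability $g\I\{a>a'\}$ and those of $\eta'$ with probability $g\I\{a'>a\}$. Call the selected parts $\zeta$ and $\zeta'$, and put $\chi:=\zeta+\zeta'$. Given $(\zeta,\zeta')$, the remainders $\xi,\xi'$ have laws $\rP_{\tilde a},\rP_{\tilde a'}$ with
\begin{align*}
\tilde a:=a_0e^{-v(\cdot,\zeta)},\qquad\tilde a':=a_0'e^{-v(\cdot,\zeta')}.
\end{align*}
Here $a_0=a_0'=(1-g)\max\{a,a'\}$ in the soft case, while $a_0=(1-g)a$ and $a_0'=(1-g)a'$ otherwise. We make three observations.

First, $\tilde a$ and $\tilde a'$ are $(1-g)b$-stable. Indeed, if $\mu$ is admissible on $\{\tilde a>0\}$, then $\zeta+\mu$ is admissible on $\{a>0\}$. Thus $ae^{-v(\cdot,\zeta+\mu)}\le b$. In the soft case $\{a>0\}=\{a'>0\}$, so the same bound holds with $a'$ in place of $a$. In both cases $a_0e^{-v(\cdot,\zeta+\mu)}\le(1-g)b$. The argument for $\tilde a'$ is the same.

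Second, $\min\{a_0,a_0'\}=k\ge(1-h')\max\{a_0,a_0'\}$. Hence the functions $\tilde h,\tilde k$ of the new triple $(\tilde a,\tilde a',(1-g)b)$ satisfy
\begin{align}\label{enew}
\tilde k\ge k\bph_\chi,\qquad\tilde h\le1-(1-h')\bph_\chi.
\end{align}
This is trivial where $\bph_\chi=0$. Elsewhere the factors $e^{-v(\cdot,\zeta)}$, $e^{-v(\cdot,\zeta')}$ and their ratio all lie in $[\bph_\chi,1/\bph_\chi]$.

Third, the PI of $\chi$ is at most $g\kappa_{b,k}$. The processes $\zeta,\zeta'$ are independent and live on disjoint sets. So by \eqref{ethin} the PI of $\chi$ at a point $x\in\{a>a'\}$ is
\begin{align*}
g(x)a(x)e^{-v(x,\zeta)}\,\BE\big[e^{-v(x,\xi)}\mid\zeta\big].
\end{align*}
We apply Lemma \ref{lscreen} to $\tilde a$ with $\alpha=a(x)e^{-v(x,\zeta)}/b(x)$. Since $\tilde a\ge k\bph_\chi$, this gives the bound $g(x)\kappa_{b,k}(x,\chi)$. The case $a'(x)>a(x)$ is symmetric, and the PI vanishes on $\{a=a'\}$.

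If $\chi(T)=0$, then $\eta_T=\xi_T$ and $\eta'_T=\xi'_T$. By \eqref{enew} and Lemma \ref{lref}(i), we therefore have in all cases that $|\BP(\eta\in E\mid\zeta)-\BP(\eta'\in E\mid\zeta')|$ is at most $F(\chi)$ plus the defect of the new triple. Moreover, $\BE F(\chi)\le\Theta(b,h,k)$ by Lemma \ref{lref}(iii).

With probability at least $\beta:=e^{-\rho(B)}$ we have $\chi=0$. In that event the new triple is soft, and if the old triple was soft it has $\tilde a=\tilde a'$ and defect zero. Taking expectations and suprema gives
\begin{align*}
M_0\le(1-\beta)M,\qquad M\le\beta M_0+(1-\beta)M\le(1-\beta^2)M.
\end{align*}
Hence $M=0$.
\end{proof}

\begin{proposition}\label{pcrit}
Assume \eqref{eint}, and let $t\ge0$ satisfy $t\le\frac12e^{-4D-L(x)}$ for all $x$. If almost surely all clusters of $\Gamma(1,t)$ are finite, then $|\cG(v,\lambda)|=1$.
\end{proposition}

\begin{proof}
Let $\rP^{(n)}$ be the law $\rP_{e^{-L}}$ on $B_n$. Let $T\subset B_n$ and let $E$ depend only on the points in $T$. Suppose that the law of $\eta$ lies in $\cG(v,\lambda)$ or equals $\rP^{(m)}$ for some $m\ge n$, and put $\psi:=\eta_{B_n^c}$. We apply the DLR equations and Lemma \ref{lmain} on $B_n$ with $a=e^{-L-v(\cdot,\psi)}$, $a'=e^{-L}$ and $b=1$. Here $h\le1-\bph_\psi$ and $k\ge e^{-L}\bph_\psi$, so that
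\begin{align}\label{ebound}
|\BP(\eta\in E)-\rP^{(n)}(E)|\le\BE\,\Theta\big(1,\,1-\bph_\psi,\,e^{-L}\bph_\psi\big).
\end{align}

To estimate the right side, take $\Gamma(1,t)$ independent of $\psi$. Given $\psi$, mark each point and each blocker $y$ independently with probability $1-\bph_\psi(y)$. Discard everything outside $B_n$ and all marked blockers, determine the survivors anew, and regard marked points as seeds. The remaining blockers have intensity measure $t\bph_\psi\rho\le\varepsilon e^{-D}e^{-L}\bph_\psi\rho$ on $B_n$. By Lemma \ref{lref}(ii), the right side of \eqref{ebound} is at most the probability that in this modified graph a cluster meeting $T$ contains a seed.

Define a set $W$ in the original model. It consists of the points in $T$, the clusters of $\Gamma(1,t)$ that meet $T$, all points joined to these clusters by an edge (whether or not they survive), and all blockers that hit one of the points just listed. By assumption and \eqref{eint}, $W$ is almost surely finite. Suppose that $W\subset B_n$ and that no member of $W$ is marked. Then the modification leaves the clusters meeting $T$ unchanged, and they contain no seed. The intensity measure of $\psi$ is at most $\rho_{B_n^c}$, so \eqref{ebound} is at most
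\begin{align*}
\epsilon_n(T):=\BP(W\not\subset B_n)+\BE\min\Big\{1,\sum_{y\in W}\int_{B_n^c}\varphi(y,x)\dd\rho(x)\Big\}.
\end{align*}
This does not depend on $\eta$ or $E$, and it tends to $0$ by \eqref{eint} and dominated convergence. Thus every Gibbs distribution is the local limit of $\rP^{(n)}$, which proves uniqueness.

Taking $\eta$ with law $\rP^{(m)}$ shows that the $\rP^{(n)}$ converge in total variation on every bounded set. By Kolmogorov's extension theorem the limits define a law $\rP$. It is concentrated on admissible configurations, and its intensity measure is at most $\rho$. For admissible $\mu$ we have
\begin{align*}
|\kappa(x,\mu)-\kappa(x,\mu_{B_j})|\le1-\bph_{\mu_{B_j^c}}(x).
\end{align*}
Under $\rP$ and under each $\rP^{(n)}$, the mean of the right side is at most $\min\{1,\int_{B_j^c}\varphi(x,y)\dd\rho(y)\}$, which tends to $0$ for $\rho$-a.e.\ $x$ as $j\to\infty$. Hence \eqref{eGNZ} passes from $\rP^{(n)}$ to $\rP$ for every bounded $f$ that depends only on $(x,\mu_T)$ and vanishes unless $x\in T$ and $\mu(T)\le r$, for some bounded $T$ and $r\in\N$. A monotone class argument gives $\rP\in\cG(v,\lambda)$.
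\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Apply Proposition \ref{pcrit} with $t=0$.
\end{proof}

\section{Proof of Theorem \ref{t2}}

It remains to show that blockers compensate for a proportional increase of the intensity.

\begin{proposition}\label{pAG}
Assume \eqref{edegree} and that $(\varphi,\rho)$ is subcritical. For $t\in[0,1]$, almost surely all clusters of $\Gamma(1+t/(16K^2),t)$ are finite.
\end{proposition}

Fix bounded sets $T\subset B$. Let $A$ be the event that a path of survivors leads from $T$ to $B^c$, and let $\theta(s,t)$ be its probability in $\Gamma(s,t)$, where $s\in[1,2]$ and $t\in[0,1]$. Let $p(y)$ be the increase in the probability of $A$ when a point is added at $y$. The added point can be hit like any other. Let $q(z)$ be the decrease when a blocker is added at $z$. Put
\begin{align*}
I:=\int p\dd\rho,\qquad J:=\int q\dd\rho.
\end{align*}
The event $A$ depends only on the points in $B$, their neighbours, and the blockers that hit these. Therefore
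\begin{align}\label{edom}
p(y)\le p^*(y):=\I_B(y)+2\int_B\varphi(y,x)\dd\rho(x),\qquad q(z)\le2\int\varphi(z,y)p^*(y)\dd\rho(y).
\end{align}
Both bounds are integrable by \eqref{edegree}.

\begin{lemma}\label{lpiv}
We have $I\le16K^2J$.
\end{lemma}

\begin{proof}
Fix $z\in\BX$ and mark each point $y$ independently with probability $\varphi(z,y)$. The marks can serve as the hits of a blocker added at $z$, or as the edges of a point added at $z$. Let $A^0\subset A$ be the event that $A$ occurs without the marked points. Then $q(z)=\BP(A\setminus A^0)$. Let $\hat A\supset A$ be the event that $A$ occurs after adding at $z$ a point which cannot be hit, and put $\hat p(z):=\BP(\hat A\setminus A)$.

Let $N$ be the number of marked survivors. Call a point pivotal if $A$ occurs, but fails when this point is deleted. By the Mecke equation, the mean number of marked pivotal points is $s\int\varphi(z,y)p(y)\dd\rho(y)$. Their number is at most $N$, and it is zero outside $A\setminus A^0$. Hence
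\begin{align}\label{epiv1}
\int\varphi(z,y)p(y)\dd\rho(y)\le\BE\big[N\I_{A\setminus A^0}\big]\le7Kq(z)+\BE\big[(N-7K)^+\I_{A\setminus A^0}\big].
\end{align}

Call a marked survivor \emph{left} if some path of survivors leads from it to $T$ with all further vertices unmarked. Paths of length zero are allowed. Define \emph{right} in the same way, with $B^c$ in place of $T$. Let $S$ be the event that $A^0$ fails and that a left point and a right point exist, possibly the same one. The first and last marked vertices of a path from $T$ to $B^c$ are left and right, so $A\setminus A^0\subset S$. A point added at $z$ is joined to all marked points, so $S\subset\hat A$. Consequently,
\begin{align}\label{epiv2}
\BP(S)\le q(z)+\hat p(z).
\end{align}

Now condition on the blockers and on the unmarked points, together with their hits and their mutual edges. This determines whether $A^0$ occurs. The marked survivors, each equipped with its edges to the unmarked points, then form a Poisson process of total mass at most $2K$. Being left or right is a property of a single point of this process. Give its points independent uniform time labels, and condition further on the earliest left point and the earliest right point. The other points then form a Poisson process with a smaller intensity measure. Thus, given $S$, the variable $N$ is dominated by $2+X$, where $X$ is Poisson with mean $2K$. Using $u^+\le e^{u-1}$, we bound the last term in \eqref{epiv1} by $\delta\,\BP(S)$, where
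\begin{align}\label{edelta}
\delta:=\BE e^{X+1-7K}=e^{1-(9-2e)K}\le\frac{e^{-K}}{2K}.
\end{align}

Next we bound $\hat p(z)$. For $u\in[0,1]$ let $\BP_u$ be the law in which the blockers have intensity measure $t\big(1-(1-u)\varphi(z,\cdot)\big)\rho$. Then $\BP_1=\BP$. Also $\BP_u\le e^K\BP$, since $\BP$ arises from $\BP_u$ by adding an independent Poisson process of mass at most $K$. An ordinary point added at $z$ survives with probability at least $e^{-K}$, and given that it does, the model has law $\BP_0$. Hence $\BP_0(\hat A)-\BP_0(A)\le e^Kp(z)$. Formula \eqref{epert} and $\BP_u\le e^K\BP$ give
\begin{align*}
\BP_0(A)-\BP_1(A)\le e^K\int\varphi(z,y)q(y)\dd\rho(y).
\end{align*}
Since $\BP_1(\hat A)\le\BP_0(\hat A)$, we obtain
\begin{align}\label{epiv3}
\hat p(z)\le e^Kp(z)+e^K\int\varphi(z,y)q(y)\dd\rho(y).
\end{align}

Finally, combine \eqref{epiv1}--\eqref{epiv3} and integrate over $z$. Using both degree bounds in \eqref{edegree}, we get
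\begin{align*}
\frac IK\le7KJ+\delta\big(J+e^KI+Ke^KJ\big)\le(7K+1)J+\frac I{2K}.
\end{align*}
As $I<\infty$, it follows that $I\le2K(7K+1)J\le16K^2J$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pAG}]
Put $s(u):=1+u/(16K^2)$. We claim that
\begin{align*}
\theta(s(t),t)-\theta(1,0)=\int_0^t\Big(\frac I{16K^2}-J\Big)\dd u,
\end{align*}
where $I$ and $J$ are evaluated at $(s(u),u)$. If points and blockers are confined to $B_m$, this follows from \eqref{epert}. As $m\to\infty$, the functions $\theta,p,q$ of the confined model converge pointwise, because only finitely many points and blockers are relevant. They obey \eqref{edom}, so dominated convergence proves the claim.

By Lemma \ref{lpiv} we conclude that $\theta(s(t),t)\le\theta(1,0)$. Take $B=B_n$ and let $n\to\infty$. The right side tends to $0$ by subcriticality. The left side is at least the probability that an infinite cluster meets $T$. Since $T$ was arbitrary, the assertion follows.
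\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
For $\gamma\le1$ use Theorem \ref{t1}. Let $1<\gamma\le1+e^{-13K}$ and put $t:=\frac12e^{-9K}$. Since $32K^2\le e^{4K}$, we have $\gamma\le1+t/(16K^2)$. By Proposition \ref{pAG} and monotonicity, $\Gamma(\gamma,\gamma t)$ has only finite clusters. Now apply Proposition \ref{pcrit} with $\gamma\lambda$ and $\gamma\rho$ in place of $\lambda$ and $\rho$. For these measures $D\le2K$, so that $t\le\frac12e^{-4D-L}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Put $C:=\int\varphi(0,y)\dd y$. This is finite by \eqref{eint}, and $\gamma_cC\ge1$ by the branching bound \cite[Appendix A]{BL}. Let $K:=\max\{2,L,\gamma_cC\}$. For $\gamma_c/2<s<\gamma_c$, Theorem \ref{t2} applies to the reference measure $se^{-L}\lambda$. Letting $s\uparrow\gamma_c$ gives the claim with $c=e^{-13K}/2$. For $d\ge3$, Lemma \ref{lapp} bounds $\gamma_cC$ by an absolute constant.
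\end{proof}

\section{Comments and examples}

We first prove the optimality statement. The example is a Widom--Rowlinson model on a tree; for related constructions with pendant vertices see \cite{BHW}. It contains long chains of sites with small mass, along which there is almost no screening.

\begin{proof}[Proof of Theorem \ref{t3}]
Put $M:=K/4$ and $n:=\lceil e^M\rceil$, and choose $m\in\N$ with $n^n/16<2^m\le n^n/8$. Consider a rooted tree whose levels repeat the following pattern. First come $m$ levels of \emph{heavy} vertices with two children each. Then come $n$ levels of \emph{light} vertices with one child each.

Each vertex $u$ carries two sites $(u,+)$ and $(u,-)$. They have mass $M$ if $u$ is heavy and mass $1/n$ if $u$ is light. Put $v=\infty$ between sites of opposite sign over equal or adjacent vertices. To every light site $x$ attach two further sites $x',x''$ with masses $1$ and $M$, and put $v(x,x')=v(x',x'')=\infty$. On all other pairs $v=0$. We identify the set of sites with $\N$, so that bounded sets are finite. Then $1\le\int\varphi(x,y)\dd\lambda(y)\le4M$ for all $x$, and \eqref{edegree} holds.

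\emph{Subcriticality.} The sites over a chain of $n$ light vertices form a ladder. A shortest crossing by occupied sites passes the vertices in order and uses one or both sites of each. So the ladder is crossed with probability at most $2(n^{-1}+n^{-2})^n\le2en^{-n}$. The mean number of sequences of $j$ consecutive crossed ladders that start with a given ladder is then at most $(2^m\cdot2en^{-n})^j\le(e/4)^j$. This tends to $0$, so all clusters are finite.

\emph{Non-uniqueness.} Let $\gamma\ge\gamma_0:=1+e^{-4M/5}$. An occupied site $x$ has weight $e^{\gamma\lambda(\{x\})}-1$. Summing out $x'$ and $x''$ multiplies the weight of a light site by $e^{\gamma M}/(e^{\gamma M}+e^\gamma-1)\ge1-e^{1-M}$. So heavy sites have weight at least $e^M-1$, and light sites have an effective weight
\begin{align*}
w\ge w_0:=\gamma_0(1-e^{1-M})/n.
\end{align*}
Write $w_j$ for the weight and $d_j$ for the number of children at level $j$.

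As a boundary condition, occupy all plus sites of a heavy level $\ell$. For a vertex at level $j<\ell$, let $R_j^\pm$ be the partition function of its subtree when its site of sign $\pm$ is occupied, divided by the partition function when both of its sites are empty. Then $R_{\ell-1}^+=w_{\ell-1}$, $R_{\ell-1}^-=0$ and
\begin{align*}
R_j^\pm=w_j\bigg(\frac{1+R_{j+1}^\pm}{1+R_{j+1}^++R_{j+1}^-}\bigg)^{d_j}.
\end{align*}
By induction, $R_j^-\le R_j^+\le w_j$. With $r_j:=1-R_j^-/R_j^+$ and $p_j:=R_j^+/(1+R_j^+)$ the recursion gives
\begin{align*}
1-r_j=(1-p_{j+1}r_{j+1})^{d_j},\qquad r_{\ell-1}=1.
\end{align*}
Thus $r_0$ is the probability that the root, taken to be open, is connected to level $\ell-1$ in independent site percolation with parameters $p_j$.

The ratio in the recursion for $R_j^+$ is at least $1/2$ and at least $1/(1+w_{j+1})$. It follows that $p_j\ge1-4e^{-M}$ at heavy levels. At light levels $p_j\ge w/(1+2w)\ge w_0/(1+2w_0)$, except at the last level of a chain, where half of this bound holds. Observed once per period, the cluster of the root therefore dominates a Galton--Watson process that does not depend on $\ell$ and has mean
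\begin{align*}
2^m(1-4e^{-M})^m\cdot\frac12\Big(\frac{w_0}{1+2w_0}\Big)^n\ge\gamma_0^n\,e^{-O(M)}\ge\exp\big(\tfrac12e^{M/5}-O(M)\big).
\end{align*}
Here we used $2^m>n^n/16$ and $m=O(Me^M)$. For large $M$ the mean exceeds $1$, so $r_0$ is bounded away from $0$ uniformly in $\ell$.

The occupation probabilities of the two root sites differ by $R_0^+r_0/(1+R_0^++R_0^-)\ge p_0r_0/2$. The finite volume distributions are tight by Poisson domination, and each site interacts with finitely many others. So a subsequential limit as $\ell\to\infty$ lies in $\cG(v,\gamma\lambda)$. It is not invariant under the exchange of signs, whence $|\cG(v,\gamma\lambda)|>1$.

For the second assertion, take the disjoint union of these models over all large integers $K$, with no interaction between them. It is subcritical, and products of Gibbs distributions of the components are Gibbs distributions. For each $\gamma>1$ some component has more than one.
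\end{proof}

By Theorem \ref{t1}, the last model has a unique Gibbs distribution exactly when $\gamma\le1$. So on a general space the percolation threshold can coincide with the true uniqueness threshold.

\begin{example}\label{ex}\rm
Let $\BX=\R$, and let $v\ge0$ be given by $\varphi(0,x)=1$ for $|x|\le1$ and $\varphi(0,x)=\alpha|x|^{-3/2}$ for $|x|>1$, where $\alpha>0$ is small. Then $\gamma_c<\infty$, by comparison with the long-range site--bond model of \cite{NS} on intervals of length $1/2$. At every intensity the clusters formed by the edges of length at most $1$ have finite mean size. A branching comparison for the longer edges therefore gives $\gamma_c\to\infty$ as $\alpha\to0$.

The other two thresholds stay bounded. Walks with all steps in $(1/2,1)$ show that the connective constant $\Delta$ of \cite{MP} is at least $1/2$, so their threshold $e/\Delta$ is at most $2e$. The Fourier transform of $\varphi(0,\cdot)$ at $3\pi/2$ is $-4/(3\pi)+O(\alpha)$, so the spectral threshold of \cite{GJMPPS} is at most $3\pi/4+O(\alpha)$. For small $\alpha$, Corollary \ref{c1} thus gives uniqueness at activities above each of the three thresholds.
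\end{example}

\begin{remark}\rm
Two questions are not answered here. For $d\le2$ our constant $c$ in Corollary \ref{c1} depends on $\gamma_c\int\varphi(0,y)\dd y$, and we have not removed this dependence. For $d\ge3$ the absolute constant we obtain is tiny, and we do not know the best one. The examples of Theorem \ref{t3} are not translation invariant and say nothing about it.
\end{remark}

\appendix

\section{An upper bound on the critical intensity}

The following auxiliary bound is needed only for the last part of Corollary \ref{c1}. For lattice bond percolation, related results are in \cite{Baeumler,HST}. We use the second moment method with unpredictable paths \cite{BPP}, in the multiscale form of H\"aggstr\"om and Mossel \cite{HM}. The paths are steered by the triangular map from Knothe's proof of the Brunn--Minkowski inequality \cite{Knothe}.

\begin{lemma}\label{lapp}
There is an absolute constant $K_0$ with the following property. If $d\ge3$ and $\varphi\colon\R^d\to[0,1]$ is even with $C:=\int\varphi\dd x\in(0,\infty)$, then the RCM with connection function $\varphi(x-y)$ satisfies $\gamma_cC\le K_0$.
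\end{lemma}

\begin{proof}
Let $f(x):=2\varphi(x)\I\{x_1>0\}/C$, a probability density bounded by $2/C$. Let $f_3$ be the marginal density of its first three coordinates. Define $F=(F_1,F_2,F_3)$ on $(0,1)^3$ by the successive conditional quantile functions of $f_3$. Then $F_r$ depends only on $u_1,\dots,u_r$ and increases in $u_r$. The map $F$ sends the uniform distribution to $f_3$, and $J:=\prod_r\partial_rF_r=1/f_3(F)$ almost everywhere.

Let $V_i$ and $W_{k,l}$ be independent and uniform on $(0,1)^3$. For $i\in\N$ put
\begin{align*}
U_i:=\frac12V_i+\sum_{k\ge0}c_kW_{k,\lceil i/2^k\rceil},\qquad c_k:=\frac1{2(k+1)(k+2)},
\end{align*}
and note that $\sum_kc_k=1/2$. Define steps $X_i:=(F(U_i),Y_i)\in\R^d$. Given the previous variables, the $Y_i$ are independent with densities $f(F(U_i),\cdot)/f_3(F(U_i))\le2J(U_i)/C$. For $d=3$ there is no $Y_i$, and this bound reads $1\le2J(U_i)/C$. We claim that, given $X_1,\dots,X_j$:
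\begin{enumerate}
\item[(a)] $X_{j+1}$ has a density at most $8f\le16\varphi/C$;
\item[(b)] $X_{j+1}+\dots+X_{j+n}$ has a density at most $K_1n^{-5/2}/C$, with $K_1$ absolute.
\end{enumerate}

Claim (a) holds because, given all the $W_{k,l}$ and the earlier steps, $U_{j+1}$ is uniform on a cube of side $1/2$.

For (b), note that $\{j+1,\dots,j+n\}$ contains a block $\Lambda=\{i:\lceil i/2^k\rceil=l\}$ with $2^k>n/4$. Condition on the steps outside $\Lambda$, on all $V_i$, and on all $W$-variables except $w:=W_{k,l}$, which remains uniform. The map $G(w):=\sum_{i\in\Lambda}F(U_i)$ is again triangular and increasing. With $J_*(w):=\min_{i\in\Lambda}J(U_i)$, H\"older's inequality gives $\prod_r\partial_rG_r\ge(c_k2^k)^3J_*$. Given $w$, the density of $\sum_{i\in\Lambda}Y_i$ is at most $2J_*/C$. So for $g\ge0$ the conditional mean of $g(\sum_{i\in\Lambda}X_i)$ is at most
\begin{align*}
\frac2{C(c_k2^k)^3}\iint g(G(w),y)\prod_{r=1}^3\partial_rG_r(w)\dd w\dd y\le\frac2{C(c_k2^k)^3}\int g\dd x.
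\end{align*}
The last step is the substitution inequality for monotone functions, applied successively in $w_3,w_2,w_1$. Since $n/4<2^k\le n$, this proves (b).

Let $\pi_N$ be the joint density of the first $N$ partial sums of the $X_i$. In the RCM with intensity $\gamma$ and an added point $x_0=0$, put
\begin{align*}
Z:=\gamma^{-N}\sum\frac{\pi_N(x_1,\dots,x_N)}{\prod_{i=1}^N\varphi(x_i-x_{i-1})},
\end{align*}
where the sum is over all paths $x_0,\dots,x_N$ of distinct vertices. The Mecke equation gives $\BE Z=1$.

Contributing paths increase in the first coordinate, so two of them visit their common vertices in the same order. Classify pairs of paths by the number $r$ of common vertices other than $0$, and by the lengths $(n_i,m_i)$ of the two pieces leading from one common vertex to the next. By the Mecke equation, a class contributes to $\BE Z^2$ the amount $\gamma^{-r}\int\pi_N(x)\pi_N(x')\prod\varphi^{-1}$. Here the integral is over the $2N-r$ distinct vertices and the product is over the common edges.

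We integrate from the ends of the paths backwards. The final pieces contribute $1$. A common edge contributes at most $16/C$ by (a). Any other pair of pieces contributes the integral of the product of two conditional densities, which is at most $K_1\max\{n_i,m_i\}^{-5/2}/C$ by (b). Hence
\begin{align*}
\BE Z^2\le\sum_{r\ge0}\Big(\frac{K_0}{\gamma C}\Big)^r,\qquad K_0:=16+K_1\sum_{n,m\ge1}\max\{n,m\}^{-5/2}<\infty.
\end{align*}
If $\gamma C>K_0$, then $\BP(Z>0)\ge1/\BE Z^2\ge1-K_0/(\gamma C)$ for every $N$. So the cluster of the origin is infinite with positive probability.
\end{proof}

\end{document}
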